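# Entanglement, No-Signaling, and Heisenberg Scaling for the Quadratic Gaussian CEO Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the quadratic Gaussian CEO problem, separate agents describe noisy observations of a Gaussian source to one decoder. At sum rate $R$ the least distortion decays as $1/R$, however many agents are used. This paper shows that shared entanglement changes the law to $R^{-2+o(1)}$, although the source, the observations, the messages and the decoder all remain classical. With noise variance $\sigma^2$, the least distortion lies asymptotically between $\sigma^2/R^2$ and $\sigma^2\log R/(2R^2)$. Entanglement also strictly lowers the sum rate for any number of agents above one and at every nontrivial distortion. For agents that share arbitrary non-signaling correlations, the sum-rate distortion function is found in closed form. The formula holds at all distortions when the observation SNR is at least 0 dB, and below an explicit distortion otherwise. Its converse also covers a decoder that shares the entanglement.

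**Index Terms:** CEO Problem, Multiterminal Source Coding, Entanglement, Non-signaling Correlations, Fisher Information, Measurement Compression

## I. Introduction

Separate encoders cannot coordinate their quantization errors, and in the CEO problem this accounts for most of the rate at small distortion. This paper shows that entangled encoders can make their errors cancel at the decoder. It also bounds how far any non-signaling resource can carry the cancellation.

### A. System Setup

There are $L\ge2$ agents. Agent $k$ observes $n$ i.i.d. copies of $Y_k=X+N_k$, where $X\sim\mathcal N(0,\sigma_X^2)$ and $N_k\sim\mathcal N(0,\sigma^2)$ are independent. Each agent sends one classical message to a decoder, the CEO, who estimates $X^n$ under squared error. The agents cannot communicate with each other. They may, however, share a resource prepared before the observations arrive. Logarithms are natural and rates are in nats.

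### B. The Classical CEO Problem

The problem was introduced in [1], and its Gaussian version, with the $1/R$ law, in [2]. Oohama [3] found the sum rate for unlimited agents, which gives $D\sim\sigma^2/(2R)$. For finite $L$, Berger–Tung coding with independent Gaussian quantization noises is optimal [4]–[6]. These converses use the conditional independence of the messages given $X^n$ and any shared randomness. That property fails for entangled agents.

Beigi and Gohari [7] asked which classical problems of Shannon theory benefit from entanglement. To our knowledge, the following instances of that question were unanswered.

- Can entangled encoders beat the optimal classical rate in Gaussian multiterminal source coding? If so, can they change the $1/R$ law?
- What is the best tradeoff allowed by the no-signaling principle alone?

### C. Entanglement and Non-signaling Assistance

Most known gains concern channel coding. Entangled transmitters enlarge the capacity regions of some multiple-access channels [8], [9], by unbounded factors when they have state information [10]. Non-signaling assistance for these channels is treated in [11], [12].

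In estimation, Grover [13] used entanglement to compute a distributed mean. Zhuang, Zhang and Shapiro [14] obtained Heisenberg scaling in the number of sensors by dividing one squeezed state among them. We use the same type of state, but count transmitted nats. Our agents send a vanishing number of nats per symbol each, so their measurements must be compressed. The tool for this is Winter's theorem [15], [16], which was combined with binning by Atif, Heidari and Pradhan [17]. In [17] the quantum state is the given source, whereas here it is a design variable.

### D. Contributions

- *Exact non-signaling sum rate:* Theorem 1 gives a closed form for every $L$ whenever $D\le\sigma_X^4/\sigma^2$.
- *Strict gain from entanglement:* Theorem 2 shows that entangled agents beat the Berger–Tung sum rate at every nontrivial distortion.
- *Scaling laws:* Theorem 3 replaces $1/R$ by $R^{-2+o(1)}$. It also shows that $L$ entangled agents come within a fixed factor of the centralized distortion at sum rate $L^{1/2+o(1)}$. Classical agents need a rate linear in $L$.
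- *A general converse:* Theorem 4 holds for non-signaling agents and for entanglement shared with the CEO.

Section II gives the model and the known results that we use. Section III states the main theorems and proves the converse. Section IV constructs the codes, Section V evaluates the bounds, and Section VI lists what remains open.

## II. System Model and Preliminaries

Let $\Pi=\mathbf 1\mathbf 1^T/L$ and
$$K(a,b)=a\Pi+b(I-\Pi).$$
The covariance of $Y=(Y_1,\dots,Y_L)^T$ is $K_Y=K(a_0,\sigma^2)$, where $a_0=L\sigma_X^2+\sigma^2$. The centralized distortion is $D_L=\sigma_X^2\sigma^2/a_0$. Throughout, $D_L<D<\sigma_X^2$, and $v\in(0,\infty)$ is defined by
$$D=\sigma_X^2\,\frac{\sigma^2+v}{a_0+v}.\tag{1}$$
The subscript $-k$ means all agents except $k$. We write $S(\rho)$ for the von Neumann entropy and put $g(\nu)=(1+\nu)\log(1+\nu)-\nu\log\nu$.

### A. Definition of the Sum-Rate Distortion Functions

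**Definition 1.** An *encoder* is a measurable conditional distribution $p(m_1,\dots,m_L|y_1,\dots,y_L)$, where $y_k\in\mathbb R^n$ and $m_k$ lies in a finite set $\mathcal M_k$. It is

- *classical* (C) if each $m_k$ is a function of $y_k$;
- *entangled* (E) if $p(m|y)=\operatorname{Tr}\big[\omega\bigotimes_k\Lambda_k(m_k|y_k)\big]$ for a finite-dimensional state $\omega$ on $A_1\cdots A_L$ and measurements (POVMs) $\Lambda_k(\cdot|y_k)$ on $A_k$;
- *non-signaling* (NS) if, for each $k$, $\sum_{m_k}p(m|y)$ does not depend on $y_k$.

Each class is contained in the next. Each is closed under independent repetition and under applying local functions to inputs and outputs.

**Definition 2.** A *code* is an encoder together with a map from the messages $M=(M_1,\dots,M_L)$ to an estimate $\hat X^n$. Its rate is $\frac1n\sum_k\log|\mathcal M_k|$ and its distortion is $\frac1n\mathbb E\|X^n-\hat X^n\|^2$. For each class, $R_\bullet(D)$ is the infimum of all $R$ such that, for every $\epsilon>0$, some code has rate at most $R+\epsilon$ and distortion at most $D+\epsilon$.

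In a fourth class, E+, the state $\omega$ has an additional finite-dimensional part $B$ held by the CEO. The CEO obtains $\hat X^n$ by measuring $B$ with a finite POVM that depends on $M$. Thus
$$\max\{R_{\rm NS},R_{\rm E+}\}\le R_{\rm E}\le R_{\rm C}.$$
We write $R^\infty_\bullet(D)$ for the infimum over $L$. It is also the limit as $L\to\infty$, since an extra agent can stay silent.

### B. Known Results

**Fact 1** ([4]–[6]). The classical sum rate is
$$R_{\rm C}(D)=\frac12\log\frac{\det(K_Y+vI)}{v^L}=\frac12\log\frac{\sigma_X^2}{D}+\frac L2\log\Big(1+\frac{\sigma^2}{v}\Big).$$

**Fact 2** (measurement compression [15], [16]). Let a finite POVM with outcome $U$ act on a finite-dimensional state $\rho$ with purifying system $P$, and let $r>I(U;P)$. For large $n$ there exist

- a finite random variable $\Gamma$,
- for each value of $\Gamma$, a POVM whose outcome $M$ takes at most $e^{nr}$ values, and
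- a function $\tilde U^n=h(M,\Gamma)$

with the following property. On input $\rho^{\otimes n}$, the states of $(\tilde U^n,P^n)$ and $(U^n,P^n)$ are within $o(1)$ in trace norm.

**Fact 3** ([18]). For $\rho\succ0$ and Hermitian $A,A'$, let
$$\langle A,A'\rangle_\rho=\int_0^\infty\operatorname{Tr}\big[A(\rho+t)^{-1}A'(\rho+t)^{-1}\big]\,dt .$$
This Kubo–Mori metric is minus the Hessian of $S$. The value $\langle A,A\rangle_\rho$ does not increase when a quantum channel is applied to both $\rho$ and $A$. On diagonal matrices it is the Fisher metric.

## III. Theory

We first derive the main results from two bounds. These are the converse in Theorem 4, proved in Section III-B, and the achievable rates in Theorem 5, proved in Section IV.

### A. The Sum Rate with Assistance

**Theorem 1.** *Let $D\le\sigma_X^4/\sigma^2$, which holds automatically if $\sigma^2\le\sigma_X^2$. Put*
$$q^*=\tfrac12\Big(v+\sqrt{v^2+4Lv\sigma^2}\Big).$$
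*Then*
$$R_{\rm NS}(D)=\frac12\log\frac{a_0+v}{\sigma^2+q^*}+L\log\Big(1+\frac{\sigma^2}{q^*}\Big),\tag{2}$$
*and $R_{\rm E+}(D)\ge R_{\rm NS}(D)$.*

*Proof.* Write $q=q^*$, so that $q^2=v(q+L\sigma^2)$. Apply Theorem 5 with $\Sigma=K(v,q)$. The distortion is (1), and
$$(\Sigma^{-1})_{kk}=\frac{q+(L-1)v}{Lqv}=\frac{q+\sigma^2}{q^2},\qquad \det(K_Y+\Sigma)=(a_0+v)(\sigma^2+q)^{L-1}.$$
Hence the achievable rate (9) equals (2).

For the converse, $q^2-(L-1)v\sigma^2=v(q+\sigma^2)$. So $a_1=q+\sigma^2-v$ in Theorem 4, and the lower bound (5) also equals (2).

It remains to check $a_1\le a_0$, that is, $q-v\le L\sigma_X^2$. Since $(q-v)q=Lv\sigma^2$, this is equivalent to
$$v\sigma^2\le\sigma_X^2(L\sigma_X^2+v).$$
This is clear if $\sigma^2\le\sigma_X^2$. Otherwise it follows from the hypothesis on $D$, which reads $v\sigma^2+\sigma^4\le\sigma_X^2(L\sigma_X^2+v)+\sigma_X^2\sigma^2$. ∎

**Theorem 2.** *$R_{\rm E}(D)<R_{\rm C}(D)$ for every $L\ge2$ and every $D\in(D_L,\sigma_X^2)$.*

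*Proof.* Let $K_N=\sigma^2I$. In Theorem 5, the distortion attained with $\Sigma$ satisfies
$$\frac1D=\frac1{\sigma_X^2}+\mathbf 1^T(K_N+\Sigma)^{-1}\mathbf 1,\qquad \det(K_Y+\Sigma)=\frac{\sigma_X^2}{D}\det(K_N+\Sigma).$$
Start from $\Sigma=vI$, where the rate (8) equals $R_{\rm C}(D)$, and let $w_k=1/(K_N+\Sigma)_{kk}$. Set $\Sigma_{12}=\Sigma_{21}=-\tau$ and adjust $\Sigma_{11}$ to keep $D$ fixed. By the implicit function theorem, $d\Sigma_{11}/d\tau=2w_2/w_1$ at $\tau=0$.

The first term of (8) therefore has derivative
$$\frac{w_2}{w_1}\Big(w_1-\frac1{\Sigma_{11}}\Big)<0.$$
Each $\nu_k$ is $O(\tau^2)$, so the second term is $O(\tau^2\log(1/\tau))$. The rate decreases for small $\tau>0$. ∎

*Remark 1.* Weak dependence brings a first-order gain at a smaller-order cost. The same effect underlies the large benefit of slight encoder cooperation in [19].

**Theorem 3.** *(a) Let $D\le\sigma_X^4/\sigma^2$, $x=\sigma^2(1/D-1/\sigma_X^2)$ and $\kappa=\frac12(1+\sqrt{1+4x})$. Then*
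$$R^\infty_{\rm NS}(D)=\kappa-1+\frac12\log\frac{\sigma_X^2}{\kappa D}.$$
*As $D\to0$,*
$$(1+o(1))\sqrt{\frac{\sigma^2}{D}}=R^\infty_{\rm NS}\le R^\infty_{\rm E+}\le R^\infty_{\rm E}\le\Big(\frac12+o(1)\Big)\sqrt{\frac{\sigma^2}{D}\log\frac1D}.\tag{3}$$

*(b) Fix $v$ and let $L\to\infty$, so that $D/D_L\to1+v/\sigma^2$. Then $R_{\rm C}\sim\frac L2\log(1+\sigma^2/v)$, while*
$$(1+o(1))\sqrt{\frac{L\sigma^2}{v}}=R_{\rm NS}\le R_{\rm E+}\le R_{\rm E}\le\Big(\frac12+o(1)\Big)\sqrt{\frac{\sigma^2L\log L}{v}}.$$

Inverting (3) gives $D\sim\sigma^2/R^2$ for non-signaling agents. For entangled agents it gives
$$(1-o(1))\frac{\sigma^2}{R^2}\le D\le(1+o(1))\frac{\sigma^2\log R}{2R^2}.$$

*Proof.* Put $z=L\sigma^2/v$, which equals $Lx/(L-x)$ by (1). The ratio $\kappa_L=q^*/v$ satisfies $\kappa_L(\kappa_L-1)=z$, so $L\sigma^2/q^*=\kappa_L-1$. For fixed $D$ and $L\to\infty$ we have $v\to\infty$ and $\kappa_L\to\kappa$, and (2) tends to the formula in (a). For fixed $v$, (2) is asymptotic to $\sqrt z$. Theorem 1 now gives all the lower bounds.

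For the upper bounds, take $\Sigma=K(v,\lambda v)$ in (8), with $\lambda\ge1$. Then
$$\Sigma_{kk}(\Sigma^{-1})_{kk}=1+\frac{(L-1)(\lambda-1)^2}{L^2\lambda}\le1+\frac\lambda L,$$
so $\nu_k\le\lambda/(4L)$. The function $g$ is increasing and satisfies $g(\nu)\le\nu+\nu\log(1+1/\nu)$. With Hadamard's inequality $\det\Sigma\le\prod_k\Sigma_{kk}$, we get
$$R_{\rm E}(D)\le\frac12\log\Big(1+\frac{a_0}v\Big)+\frac z{2\lambda}+\frac\lambda4\Big(1+\log\Big(1+\frac{4L}\lambda\Big)\Big).\tag{4}$$

For (a), choose $L=\lceil x\log x\rceil$, so that $z\sim x$. In both (a) and (b), $z\to\infty$, $\log L\sim\log z$, and $v$ is bounded away from zero. Take $\lambda=2\sqrt{z/\log z}$. The first term of (4) is then $O(\log z)$, and each of the other two is $(\frac14+o(1))\sqrt{z\log z}$. ∎

### B. The Converse

**Theorem 4.** *Let $q>0$ satisfy $q^2>(L-1)v\sigma^2$ and*
$$a_1:=\frac{v(\sigma^2+q)^2}{q^2-(L-1)v\sigma^2}-v\le a_0 .$$
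*Then*
$$\min\{R_{\rm NS}(D),R_{\rm E+}(D)\}\ge\frac12\log\frac{a_0+v}{a_1+v}+L\log\Big(1+\frac{\sigma^2}q\Big).\tag{5}$$

The proof conditions on artificial Gaussian side information, a device that goes back to Ozarow [20]. It then differentiates entropy along a path of covariances, as in [21], [22]. No-signaling enters only through a zero row in a Fisher information matrix.

Fix a code of class NS or E+. For $y\in\mathbb R^{L\times n}$, let $\rho_y$ be the state of the CEO's registers $M_1\cdots M_LB$ given $Y^n=y$. In the NS case $B$ is trivial. In both cases the $M_k$ are classical, and
$$\operatorname{Tr}_{M_k}\rho_y\ \text{ does not depend on row $k$ of $y$.}\tag{6}$$
In particular, $B$ is independent of $Y^n$.

Mix every $\rho_y$ with a small fixed fraction of the maximally mixed state. This preserves the rate and the properties above, and changes the distortion arbitrarily little. We may therefore assume $\rho_y\succeq\eta I$ for some $\eta>0$.

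For $0\prec K\preceq K_Y$, write $Y^n=V+Z$. Here $V$ and $Z$ are independent, with i.i.d. centered Gaussian columns of covariances $K_Y-K$ and $K$. The CEO's registers depend on $(V,Z)$ only through $Y^n$. Define
$$\rho^K_u=\mathbb E\,\rho_{u+Z},\qquad s(K)=\frac1n\,\mathbb E\,S(\rho^K_V)=\frac1nH(MB|V),$$
and the $L\times L$ Fisher information matrix
$$F(K)_{jl}=\frac1n\sum_{i=1}^n\mathbb E\Big[\big\langle\partial_{ji}\rho^K_u,\partial_{li}\rho^K_u\big\rangle_{\rho^K_u}\Big|_{u=V}\Big],\qquad\partial_{ji}=\frac{\partial}{\partial u_{ji}}.$$
Let $s_k$ and $F_k$ be the same quantities for the family $\operatorname{Tr}_{M_k}\rho_y$. Fact 3 and (6) give
$$F_k\preceq F,\qquad F_ke_k=0,\tag{7}$$
where $e_k$ is the $k$th unit vector.

**Lemma 1.** *Along a $C^1$ path $0\prec K_\tau\preceq K_Y$,*
$$\frac d{d\tau}s(K_\tau)=\frac12\operatorname{tr}\big(\dot K_\tau F(K_\tau)\big).$$
*The same holds for $s_k$ and $F_k$.*

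This is a de Bruijn identity with quantum side information; compare [22]. Appendix A contains a proof.

**Lemma 2.** *Suppose the distortion is at most the value (1) for a parameter $v'$. Then, for $0<a\le a_0$ and $0<b\le\sigma^2$,*
$$\operatorname{tr}\big(\Pi F(K(a,b))\big)\ge\frac1{a+v'}.$$

*Proof.* Let $e=\mathbf 1/\sqrt L$, and put $T=e^TY^n$, $V_e=e^TV$ and $Z_e=e^TZ$. Let $\hat T=\mathbb E[T|\hat X^n]$ and $c=\frac1n\mathbb E\|\hat T\|^2$.

We have $\mathbb E[X^n|Y^n]=\beta T$ with $\beta=\sqrt L\sigma_X^2/a_0$. The distortion is therefore at least $\sigma_X^2-\beta^2c$, which gives
$$c\ge\frac{a_0^2}{a_0+v'}.$$

The estimate $\hat X^n$ is the outcome of a measurement on $MB$. The score of its law given $V$, along the direction $e$ in column $i$, is $\mathbb E[Z_{e,i}|V,\hat X^n]/a$. By Fact 3 and the Cauchy–Schwarz inequality, for any function $\xi$ of $(V,\hat X^n)$,
$$\operatorname{tr}(\Pi F)\ge\frac{\mathbb E\|\mathbb E[Z_e|V,\hat X^n]\|^2}{na^2}\ge\frac{(\mathbb E\,Z_e\cdot\xi)^2}{na^2\,\mathbb E\|\xi\|^2}.$$
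Take $\xi=\hat T-(c/a_0)V_e$. Since $\mathbb E[Z_e|Y^n]=(a/a_0)T$,
$$\frac1n\mathbb E\,Z_e\cdot\xi=\frac{ac}{a_0},\qquad\frac1n\mathbb E\|\xi\|^2=c-\frac{c^2(a_0-a)}{a_0^2}.$$
Hence $\operatorname{tr}(\Pi F)\ge(a_0^2/c-a_0+a)^{-1}\ge(a+v')^{-1}$. ∎

The next lemma turns (7) into a bound on the information lost when one message is removed.

**Lemma 3.** *For $t>0$, let $W=K(2t+(L-1)t^2,\,1)$. Then*
$$\sum_k\operatorname{tr}\big(W(F-F_k)\big)\ge2Lt\operatorname{tr}(\Pi F).$$

*Proof.* Put $G_k=F-F_k$, $\mu=(1+(L-1)t)/L$ and $x_k=K(1,t)e_k/\mu$. By (7), $G_k\succeq0$ and $G_ke_k=Fe_k$. Thus
$$0\le\operatorname{tr}\big[W(I-x_ke_k^T)G_k(I-e_kx_k^T)\big]=\operatorname{tr}(WG_k)-2x_k^TWFe_k+(x_k^TWx_k)\,e_k^TFe_k .$$
Here $x_k^TWx_k=\big(2t+2(L-1)t^2\big)/(L\mu^2)=2t/\mu$. Summing over $k$ gives
$$\sum_k\operatorname{tr}(WG_k)\ge\frac2\mu\operatorname{tr}\big[(K(1,t)W-tI)F\big].$$
Finally, $K(1,t)W-tI=L\mu t\,\Pi$. ∎

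*Proof of Theorem 4.* Fix $v'>v$. Consider a code of rate $R$ whose distortion, after the mixing above, is at most the value (1) for $v'$. Let $K_1=K(a_1,\sigma^2)$ and
$$\delta(K)=\sum_k\big(s(K)-s_k(K)\big)=\frac1n\sum_kH(M_k|M_{-k}BV).$$
Because the messages are classical, $\delta\ge0$.

Take $V$ corresponding to $K_1$. The independence of $B$ and $V$, followed by strong subadditivity, gives
$$R\ge\frac1nH(M|B)=s(K_Y)-s(K_1)+\frac1nH(M|BV)\ge s(K_Y)-s(K_1)+\delta(K_1).$$

First apply Lemmas 1 and 2 on the segment from $K_1$ to $K_Y$:
$$s(K_Y)-s(K_1)\ge\frac12\int_{a_1}^{a_0}\frac{da}{a+v'}\ge\frac v{v'}\cdot\frac12\log\frac{a_0+v}{a_1+v}.$$

Next consider the curve $K(a(b),b)$, $0<b\le\sigma^2$, where
$$a(b)=\frac{v(b+q)^2}{q^2-(L-1)vb}-v .$$
The function $a(b)$ increases from $0$ to $a_1$. With $t=(a(b)+v)/(b+q)$, its derivative is $2t+(L-1)t^2$. So the tangent to the curve is the matrix $W$ of Lemma 3. Lemmas 1–3 give
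$$\frac d{db}\,\delta\big(K(a(b),b)\big)\ge\frac{Lt}{a(b)+v'}\ge\frac v{v'}\cdot\frac L{b+q}.$$
Integrate from $\epsilon$ to $\sigma^2$, use $\delta\ge0$ at the lower end, and let $\epsilon\to0$. This yields
$$\delta(K_1)\ge\frac v{v'}\,L\log\Big(1+\frac{\sigma^2}q\Big).$$

Hence $R$ is at least $v/v'$ times the right side of (5). Let $v'\downarrow v$. ∎

### C. Extension to Unequal Noises and Quantum Messages

Suppose the noise variances $\sigma_k^2$ differ. The classical sum rate is still attained by a diagonal $\Sigma$ on a subset of active agents [4], [5]. The proofs of Theorems 2 and 5 do not use equal variances. Entanglement therefore strictly helps whenever an optimal classical scheme has two or more active agents. The lower bounds hold with $\sigma^2=\min_k\sigma_k^2$, because agents can add noise locally.

Suppose instead that, in class E+, each $M_k$ is a quantum system of dimension $|\mathcal M_k|$. Property (6) still holds. The only change in the proof of Theorem 4 is that $\delta\ge0$ becomes $\delta\ge-R$. The rate is then at least half of (5), so quantum messages do not improve the exponent 2.

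## IV. Coding Schemes

Both schemes realize the test channel $U=Y+Q$ with quantization noise $Q$ that is correlated across the agents. In Section III the noise has variance $v$ along $\mathbf 1$, the only direction the CEO needs. It has larger variance in the other directions, which saves rate.

**Theorem 5.** *Let $Q\sim\mathcal N(0,\Sigma)$, $\Sigma\succ0$, be independent of $(X,Y)$, and let $D=\operatorname{Var}(X|Y+Q)$. Put*
$$\nu_k=\tfrac12\Big(\sqrt{\Sigma_{kk}(\Sigma^{-1})_{kk}}-1\Big).$$
*Then*
$$R_{\rm E}(D)\le\frac12\log\frac{\det(K_Y+\Sigma)}{\prod_k\Sigma_{kk}}+\sum_kg(\nu_k),\tag{8}$$
$$R_{\rm NS}(D)\le\frac12\log\det(K_Y+\Sigma)+\frac12\sum_k\log(\Sigma^{-1})_{kk}.\tag{9}$$

We work first with finite alphabets. Let $\bar Y_k$ be a finite-valued function of $Y_k$, and let $\bar Q$ be a finite-valued random vector independent of $(X,Y)$. Put $U=\bar Y+\bar Q$, and let $p$ be the law of $(\bar Y,U)$.

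### A. From Simulation to Source Coding

**Definition 3.** Rates $(r_1,\dots,r_L)$ are *simulable* in a class of encoders if, for all large $n$, there exist

- finite random variables $\Gamma_1,\dots,\Gamma_L$, independent of each other and of the sources,
- for each value of $\Gamma$, an encoder of that class acting on $\bar Y^n$, with $|\mathcal M_k|\le e^{nr_k}$, and
- functions $\tilde U_k^n=h_k(M_k,\Gamma_k)$

with the following property. The law of $(\bar Y^n,\tilde U^n)$ is within $o(1)$ in total variation of a probability law $\mu_n$ that satisfies $\mu_n\le n^{O(1)}p^{\otimes n}$ pointwise.

**Lemma 4.** *If $(r_k)$ is simulable in class E or NS, then for every function $\phi$ that class satisfies*
$$R_\bullet\big(\mathbb E(X-\phi(U))^2\big)\le\sum_k\big(r_k-H(U_k)\big)+H(U).$$

The proof, in Appendix B, fixes $\Gamma$ and applies Slepian–Wolf coding to the messages.

### B. A Scheme for Entangled Agents

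Let the agents share copies of the state
$$|\bar\psi\rangle=\sum_x\sqrt{\Pr[\bar Q=x]}\;|x_1\rangle\cdots|x_L\rangle,$$
and let $\bar\rho_k$ be its marginal on $A_k$.

**Lemma 5.** *Any rates $r_k>H(U_k)-H(\bar Q_k)+S(\bar\rho_k)$ are simulable in class E.*

*Proof.* Store $\bar Y_k$ in a classical register. Agent $k$ produces $U_k$ with the POVM
$$\Lambda_u=\sum_{y+x=u}|y\rangle\langle y|\otimes|x\rangle\langle x|.$$
Together these POVMs generate the law $p$.

Purify the agent's two registers separately, by $P'$ and $P''$. In the joint state of $(U_k,P',P'')$, the system $P'$ is a classical copy of $\bar Y_k$. Hence
$$I(U_k;P'P'')=I(U_k;\bar Y_k)+I(\bar Q_k;P'')\le H(U_k)-H(\bar Q_k)+S(\bar\rho_k).$$

Now replace the $n$-fold POVMs by those of Fact 2, one agent at a time, with independent $\Gamma_k$. At step $k$, the other agents' registers and a copy of $\bar Y^n$ form an extension of agent $k$'s state. Every extension is the image of the purifying system under a channel, and the other agents' measurements are channels too. Each step therefore changes the law of $(\bar Y^n,\tilde U^n)$ by $o(1)$, and we may take $\mu_n=p^{\otimes n}$.

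For fixed $\Gamma_k$ and $\bar Y_k^n$, agent $k$ performs a POVM on $A_k^n$. The encoder is thus of class E. ∎

### C. A Scheme for Non-signaling Agents

**Lemma 6.** *Any rates $r_k>H(U_k)-H(\bar Q_k|\bar Q_{-k})$ are simulable in class NS.*

The test channel is restricted to independent random codebooks, as in Marton's mutual covering [23]. The restriction is only approximately non-signaling, so we add an erasure symbol that absorbs the error exactly.

*Proof.* Put $H_k=H(\bar Q_k|\bar Q_{-k})$. Choose $\eta>0$ with $r_k\ge H(U_k)-H_k+4\eta$ for all $k$.

*Step 1: the ideal channel.* Choose a joint type within $O(1/n)$ of the law of $\bar Q$, with the same support. Let $Q^n$ be uniform on its type class and independent of the sources. Define
$$P_y(u)=\Pr[y+Q^n=u].$$
This channel is non-signaling. The law $\mu_n$ of $(\bar Y^n,\bar Y^n+Q^n)$ is at most $n^{O(1)}p^{\otimes n}$. Given the other rows, row $k$ of $Q^n$ is uniform on a conditional type class, whose size is at least $e^{n(H_k-\eta)}$ for large $n$.

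*Step 2: the codebooks.* Let $\Gamma_k$ contain each sequence $u_k$ independently with probability $\pi_k=\min\{1,e^{-n(H_k-2\eta)}\}$. Let $\mathcal T_k$ be a typical set for $U_k^n$ of size at most $e^{n(H(U_k)+\eta)}$. Call $\Gamma$ *good* if, for all $k$, $|\Gamma_k\cap\mathcal T_k|\le n\pi_k|\mathcal T_k|$ and
$$\Big|\frac1{\pi_k}\sum_{u_k\in\Gamma_k}P_y(u)-\sum_{u_k}P_y(u)\Big|\le\frac1n\sum_{u_k}P_y(u)\quad\text{for all }y,\ u_{-k}.\tag{10}$$

By Step 1 and the Chernoff bound, each instance of (10) fails with probability at most $2\exp(-e^{n\eta}/(3n^2))$. There are only exponentially many instances. The size condition fails with probability at most $L/n$ by Markov's inequality. So $\Gamma$ is good with probability $1-o(1)$. If it is not good, the agents send constant messages.

*Step 3: exact no-signaling.* Let $\epsilon=n^{-1/(2L)}$. Define a linear map $\Phi_k$ from functions of $u_k$ to functions on $\Gamma_k\cup\{\perp\}$ by
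$$(\Phi_kf)(u_k)=\frac{1-\epsilon}{\pi_k}f(u_k),\qquad(\Phi_kf)(\perp)=\sum_{u_k}f(u_k)-\frac{1-\epsilon}{\pi_k}\sum_{u_k\in\Gamma_k}f(u_k).$$
Put $\tilde P_y=(\Phi_1\otimes\cdots\otimes\Phi_L)P_y$. Each $\Phi_k$ preserves sums. Hence $\tilde P_y$ sums to one, and its sum over output $k$ does not depend on $y_k$.

To check nonnegativity, fix an outcome that equals $\perp$ exactly on a set $\mathcal J$ of agents. Let $m$ be the marginal probability under $P_y$ of the remaining coordinates. Up to a positive factor, the value of $\tilde P_y$ at this outcome is
$$\sum_{\mathcal I\subseteq\mathcal J}(\epsilon-1)^{|\mathcal I|}\,m_{\mathcal I}.$$
Here $m_{\mathcal I}$ sums $P_y$ over $u_k\in\Gamma_k$ with weight $1/\pi_k$ for $k\in\mathcal I$, and over all $u_k$ for $k\in\mathcal J\setminus\mathcal I$.

Applying (10) one coordinate at a time gives $|m_{\mathcal I}-m|\le((1+1/n)^L-1)\,m$. The sum is therefore at least
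$$m\Big[\epsilon^{|\mathcal J|}-2^L\big((1+1/n)^L-1\big)\Big].$$
Since $\epsilon^L=n^{-1/2}$, this is nonnegative for large $n$.

*Step 4: the messages.* Agent $k$ sends the index of its output in $\Gamma_k\cap\mathcal T_k$, or a default symbol if the output is not in that set. This needs at most $e^{nr_k}$ values. The map $h_k$ returns the indexed sequence, or a fixed sequence for the default symbol.

Averaged over $\Gamma$, the probability that $\Gamma$ is good and the output is a given erasure-free $u$ is at most $P_y(u)$. By (10), these probabilities add up to at least
$$\Pr[\Gamma\text{ good}]\,(1-\epsilon)^L(1-1/n)^L=1-o(1).$$
Also, each $\mathcal T_k$ has $\mu_n$-probability $1-o(1)$. So the law of $(\bar Y^n,\tilde U^n)$ is within $o(1)$ of $\mu_n$. ∎

### D. The Gaussian Test Channel

**Lemma 7.** *For $\Delta>0$ there are finite-valued $\bar Y$ and $\bar Q$ as above, with values in $(\Delta\mathbb Z)^L$, such that as $\Delta\to0$:*

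1. *the second moments of $(X,\bar Y,\bar Q)$ converge to those of $(X,Y,Q)$;*
2. *$H(\bar Q_{\mathcal J})+|\mathcal J|\log\Delta\to h(Q_{\mathcal J})$ for every set $\mathcal J$ of agents;*
3. *$\limsup S(\bar\rho_k)\le g(\nu_k)$.*

Appendix C contains the proof.

*Proof of Theorem 5.* Let $\phi$ be the optimal linear estimator of $X$ from $Y+Q$. By Lemmas 4–6, the distortion $\mathbb E(X-\phi(U))^2$ is achievable at sum rates
$$H(U)-\sum_kH(\bar Q_k)+\sum_kS(\bar\rho_k)\qquad\text{and}\qquad H(U)-\sum_kH(\bar Q_k|\bar Q_{-k})$$
in classes E and NS respectively. The Gaussian maximum-entropy bound gives
$$H(U)+L\log\Delta\le\tfrac12\log\det\big(2\pi e(\operatorname{Cov}U+\Delta^2I/12)\big).$$
Let $\Delta\to0$ and use Lemma 7. The distortion tends to $D$ and the terms in $\log\Delta$ cancel. Since $\operatorname{Var}(Q_k|Q_{-k})=1/(\Sigma^{-1})_{kk}$, we obtain (8) and (9). ∎

## V. Numerical Results

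Table I evaluates the formulas for $\sigma_X^2=\sigma^2=v=1$. Then $D=2/(L+2)$, which is less than twice the centralized distortion. The entangled column is (8) with $\Sigma=K(1,q)$ for the stated $q$, which is not fully optimized.

**Table I. Sum rate in nats per source symbol**

| $L$ | Classical (exact) | Entangled (achievable) | Non-signaling (exact) |
|---|---|---|---|
| $2$ | 1.040 | 1.022 ($q=1.2$) | 0.955 |
| $10^2$ | 36.6 | 15.2 ($q=6$) | 10.2 |
| $10^4$ | 3,470 | 195 ($q=50$) | 101 |
| $10^6$ | 346,580 | 2,245 ($q=450$) | 1,002 |

The gain is small for two agents and exceeds a factor of two at one hundred. The saving comes from block coding. For $L=10^4$, each entangled agent sends about $0.02$ nats per observation on average.

## VI. Conclusions and Future Work

Entanglement strictly lowers the sum rate of the symmetric quadratic Gaussian CEO problem and doubles the exponent of its distortion decay. No non-signaling resource among the agents gives a larger exponent, and for $D\le\sigma_X^4/\sigma^2$ the best such resource attains exactly (2). The following questions are not settled here.

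- *The logarithmic gap:* The bounds on $R_{\rm E}$ in Theorem 3 differ by the square root of a logarithm, which comes from $g(\nu)\sim\nu\log(1/\nu)$. We do not know whether this factor is necessary.
- *Low SNR and large distortion:* For $D>\sigma_X^4/\sigma^2$, Theorems 4 and 5 remain valid but need not meet.
- *Unequal noises:* The exact non-signaling sum rate and the full rate region are open.
- *Block length:* The schemes let $n\to\infty$ for fixed $L$ and use collective measurements. The block length needed for the gain is unknown.

## Appendix

### A. Proof of Lemma 1

Write $\rho=\rho_u^{K_\tau}$. This matrix stays in a compact set of positive definite matrices. As a Gaussian convolution of a bounded function, it has bounded derivatives of all orders in $u$, locally uniformly in $\tau$. We may therefore differentiate under the expectation.

Let $\mathcal L=\frac12\sum_{i,j,l}(\dot K_\tau)_{jl}\,\partial_{ji}\partial_{li}$. The heat equation gives $\partial_\tau\rho=\mathcal L\rho$. The covariance of $V$ moves with velocity $-\dot K_\tau$, so
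$$n\,\frac{ds}{d\tau}=\mathbb E\big[S'(\rho)[\mathcal L\rho]-\mathcal L\big(S(\rho)\big)\big]_{u=V}.$$
By the chain rule and Fact 3,
$$\mathcal L\big(S(\rho)\big)=S'(\rho)[\mathcal L\rho]-\frac12\sum_{i,j,l}(\dot K_\tau)_{jl}\,\langle\partial_{ji}\rho,\partial_{li}\rho\rangle_\rho .$$
Substituting proves the claim. The same argument applies to $\operatorname{Tr}_{M_k}\rho_y$. ∎

### B. Proof of Lemma 4

Under $p^{\otimes n}$, joint types bounded away from $p$ have exponentially small probability. Hence the joint type of $(\bar Y^n,\tilde U^n)$ converges to $p$ in probability, and
$$H(\tilde U^n)\le nH(U)+o(n).$$
Under $\mu_n$, each typical value of $U_k^n$ has probability at most $e^{-nH(U_k)+o(n)}$. Continuity of entropy in total variation then gives
$$H(\tilde U^n_k)\ge nH(U_k)-o(n).$$

Consider the relative entropy between the joint law of the pairs $(M_k,\Gamma_k)$ and the product of their marginals. It cannot increase under the maps $h_k$. Since the $\Gamma_k$ are independent, this says
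$$\sum_kH(M_k|\Gamma_k)-H(M|\Gamma)\ge\sum_kH(\tilde U^n_k)-H(\tilde U^n).$$
So $H(M|\Gamma)\le nr+o(n)$, where $r$ is the rate claimed in the lemma.

Let $d(y,u)=\mathbb E[(X-\phi(u))^2|\bar Y=y]$, a bounded function. The encoder sees only $\bar Y^n$. Given $(\bar Y^n,M,\Gamma)$, the expected distortion of the estimate $(\phi(\tilde U_i))_{i\le n}$ is therefore $\frac1n\sum_id(\bar Y_i,\tilde U_i)$. This converges in $L^1$ to $\mathbb E(X-\phi(U))^2$.

It follows that the distortion given $\Gamma=\gamma$ is within $o(1)$ of that value for all $\gamma$ in a set of probability $1-o(1)$. Some $\gamma$ in this set has $H(M|\Gamma=\gamma)\le nr+o(n)$.

Fix that $\gamma$ and repeat the encoder on many independent blocks. The message tuples are then i.i.d. By the Slepian–Wolf theorem [24], local binning conveys them with vanishing error probability at any sum rate above $H(M|\Gamma=\gamma)$ per block. Decoding errors add vanishing distortion because $d$ is bounded. Repetition and binning preserve the class of the encoder. ∎

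### C. Proof of Lemma 7

Let $\bar Y_k$ be the point of $\mathcal G=\Delta\mathbb Z\cap[-1/\Delta,1/\Delta]$ nearest to $Y_k$. Let $\psi\in L^2(\mathbb R^L)$ be the square root of the density of $Q$.

In coordinate $k$, let $P_k$ project onto the span of the normalized indicators $|x\rangle$ of the cells $[x-\Delta/2,x+\Delta/2)$, $x\in\mathcal G$. Put $P=\bigotimes_kP_k$ and $w=\|P\psi\|^2$, so that $w\to1$. The state $\bar\psi=P\psi/\sqrt w$ has nonnegative coefficients. Define the law of $\bar Q$ by their squares. By the Cauchy–Schwarz inequality,
$$\Pr[\bar Q=x]\le\frac1w\Pr[Q\in\text{cell of }x].\tag{11}$$

*Claim 1.* By (11), the law of $Q$ rounded to $(\Delta\mathbb Z)^L$ is a mixture that gives weight $w$ to the law of $\bar Q$. Its fourth moments are bounded, so the remaining weight contributes $O(\sqrt{1-w})$ to second moments. Also, $\bar Y\to Y$ in $L^2$.

*Claim 2.* The upper bound follows from Claim 1 and the maximum-entropy bound. For the lower bound, let $f$ be the density of $Q_{\mathcal J}$. Then (11) gives
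$$\Pr[\bar Q_{\mathcal J}=x]\le\frac1w\,\Delta^{|\mathcal J|}f(x)\,e^{O(\Delta(1+|x|))}.$$
Hence $H(\bar Q_{\mathcal J})+|\mathcal J|\log\Delta\ge-\mathbb E\log f(\bar Q_{\mathcal J})-o(1)$. The right side tends to $h(Q_{\mathcal J})$ by Claim 1.

*Claim 3.* Let $\rho_k$ be the marginal of the pure state $\psi$ on coordinate $k$. Its position has second moment $\Sigma_{kk}$. Its momentum has second moment
$$\int|\partial_k\psi|^2=\tfrac14(\Sigma^{-1})_{kk}.$$
For the best choice of $\alpha>0$, the number operator $\frac12(\alpha\hat x^2+\hat p^2/\alpha-1)$ therefore has mean $\nu_k$. The thermal state maximizes entropy at a given mean number, so $S(\rho_k)\le g(\nu_k)$.

Apply $\bigotimes_{j\ne k}P_j$ to $\psi$. This succeeds with some probability $w'$ and leaves a pure state with marginal $\rho'$ on coordinate $k$. Concavity of entropy gives $w'S(\rho')\le S(\rho_k)$.

Next apply $P_k$, which succeeds with probability $w/w'$. The two marginals of a pure state have equal entropy, so concavity on the other side gives $(w/w')S(\bar\rho_k)\le S(\rho')$. Therefore $S(\bar\rho_k)\le g(\nu_k)/w$. ∎
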